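\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{HTT}{Homotopy Transfer Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions*}{Conventions}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\coP}{\mathcal P^{\text{!`}}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\id}{id}
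\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Finite-dimensional transfer]{Which homotopy Lie algebras come from finite-dimensional transfer?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-dimensional $L_\infty$-algebra in positive degrees is transferred from a finite-dimensional dg Lie algebra if and only if the generating series of its brackets is algebraic. Hence a deformation problem with finite-dimensional tangent cohomology and no automorphisms has a finite-dimensional dg Lie model exactly when it is algebraizable. Any two positively graded such models are joined by a finite-dimensional zig-zag. The hypothesis on degrees is sharp: one generator in any non-positive degree can create a further obstruction, the non-integrability of a differential equation. We also treat nilpotent $\cP_\infty$-algebras for binary Koszul operads $\cP$.
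\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An $L_\infty$-algebra is a complex with brackets $l_2,l_3,\ldots$ that satisfy the Jacobi identity up to a coherent system of homotopies. In deformation theory such algebras arise in two steps. Following Deligne's principle \cite{GM}, one first finds a dg Lie algebra governing the problem, usually of infinite dimension. One then moves its structure to a smaller complex by means of the following result.

\begin{HTT}[{\cite[Sec.~10.3]{LV}}]
Let $i\colon L'\to L$ and $p\colon L\to L'$ be chain maps, with $i$ a quasi-isomorphism, and let $h$ satisfy
\begin{equation}\label{eq:data}
ip-\id_L=dh+hd .
\end{equation}
Every $L_\infty$-structure on $L$ then induces, by explicit formulas, an $L_\infty$-structure on $L'$ and a weak morphism $L'\to L$ with linear part $i$.
\end{HTT}

Answering a question of D.~Sullivan, M.~Markl and C.~L.~Rogers \cite{MR} described the structures that are equivalent to the transfer of a \emph{given} algebra along a \emph{given} chain homotopy equivalence. One may instead fix the small structure and ask where it can come from. Without restrictions the answer is uninteresting, since every $L_\infty$-algebra is equivalent to a dg Lie algebra, its cobar-bar construction. But that algebra is infinite-dimensional. Transfer thus exchanges infinitely many dimensions for infinitely many brackets. The purpose of this paper is to determine when both infinities can be avoided.

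The associative version of this problem has been studied. Finite-dimensional dg algebras are the subject of D.~Orlov's paper \cite{Orlov}. A dg algebra with finite-dimensional cohomology has a finite-dimensional model if it is Adams connected \cite{LPWZ} or connective \cite{RS}, and A.~Efimov \cite{Efimov} found one that has none. On the Lie side, G.~Hochschild \cite{Hoch} showed that semisimple subalgebras can prevent a $3$-cocycle from being realized by finite-dimensional data. Deformation problems live in positive cohomological degrees and carry no auxiliary grading in general, so they lie outside the scope of these results. In positive degrees we give a complete answer, which holds for equality of structures and not only up to equivalence.

\begin{conventions*}
We work over a field $\kk$ of characteristic zero. Gradings are cohomological, and $L[1]^j=L^{j+1}$. ``Finite-dimensional'' refers to the total dimension. A graded object is \textbf{positive} if it vanishes in degrees $\le0$. As in \cite{MR}, an \textbf{isotopy} is a weak morphism whose linear part is the identity. Two algebras are \textbf{weakly equivalent} if a zig-zag of weak quasi-isomorphisms connects them. An $L_\infty$-algebra is \textbf{minimal} if $d=0$. Operadic notation follows \cite{LV}.
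\end{conventions*}

\section{Summary of results}\label{sec:summary}

Call an $L_\infty$-algebra $L$ a \textbf{finite transfer} if its brackets are \emph{equal} to those produced by the transfer formulas from some finite-dimensional dg Lie algebra $\g$ and some data \eqref{eq:data}. No condition is placed on the degrees of $\g$.

\begin{question}\label{Q1}
Which finite-dimensional $L_\infty$-algebras are finite transfers? Which are isotopic, or weakly equivalent, to one?
\end{question}

\begin{question}\label{Q2}
Can two weakly equivalent finite-dimensional dg Lie algebras be compared without leaving finite dimension?
\end{question}

\subsection{Main results}
The answers to Question~\ref{Q1} are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Degrees of $L$ & Relation & Criterion & \\ \hline\hline
positive & equality & algebraic generating series & Thm.~\ref{thm:main}\\ \hline
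positive & weak equivalence & algebraizability & Thm.~\ref{thm:isotopy}\\ \hline
some degree $\le0$ & any & algebraicity is not enough & Thm.~\ref{thm:sharp}\\ \hline
\end{tabular}
\end{center}

Theorem~\ref{thm:main} is the main result. For an illustration, let $L$ be spanned by $a$ of degree $1$ and $b$ of degree $2$, and let the $n$th symmetric bracket send $(a,\ldots,a)$ to $c_nb$. Then $L$ is a finite transfer exactly when $\sum c_nx^n/n!$ is an algebraic function. This holds for $c_n=n!$ and fails for $c_n=1$.

When $L$ lies in degrees $1$ and $2$, there are no Jacobi identities. Theorem~\ref{thm:main} then amounts to the classical fact that algebraic series are the solutions of non-degenerate quadratic systems; compare \cite{AM,CS}. The new point is that such a system can be chosen compatibly with all the higher identities.

Theorem~\ref{thm:unique} answers Question~\ref{Q2} affirmatively in positive degrees. Corollary~\ref{cor:stack} allows a reductive group of automorphisms. Theorem~\ref{thm:sharp} gives, for each $j\le0$, a four-dimensional $L_\infty$-algebra with two non-zero operations and no finite-dimensional dg Lie model. It is positive except for one basis vector of degree $j$. We do not obtain a necessary and sufficient condition in arbitrary degrees. Section~\ref{sec:Pinf} extends one of our two constructions to other operads.

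\section{Background on transfers}\label{sec:trans}

\subsection{Generating series}
Let $L$ be a finite-dimensional $L_\infty$-algebra and $V=L[1]$. The brackets correspond to graded symmetric maps $q_n\colon V^{\ot n}\to V$ of degree~$1$; we write $d=q_1$. Let $\cO(L)$ be the graded commutative algebra spanned by the homogeneous formal power series in linear coordinates on $V$. A coordinate dual to a vector of $L^j$ has degree $1-j$. With $v\in V\ot V^*$ the canonical element, the \textbf{generating series} of $L$ is
\[
Q(v)=\sum_{n\ge1}\frac1{n!}\,q_n(v,\ldots,v)=dv+Q_+(v)\ \in\ V\ot\cO(L).
\]
The rule $\delta v=-Q(v)$ defines a continuous derivation $\delta$ of $\cO(L)$, and the Jacobi identities say that $\delta^2=0$.

A weak morphism $L'\to L$ is an element $J\in V\ot\cO(L')$ of degree $0$, without constant term, such that
\begin{equation}\label{eq:mor}
\delta'J+Q(J)=0 .
\end{equation}
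Equivalently, it is a continuous map of augmented dg algebras $J^*\colon\cO(L)\to\cO(L')$. Structures and morphisms are called \textbf{polynomial} if their series are polynomials.

Suppose that $L$ is positive. Denote the coordinates of degree $0$ by $x=(x_1,\ldots,x_n)$. Denote those of negative degree by $\xi_1,\ldots,\xi_r$, listed in order of non-increasing degree. Then $\cO(L)=\kk[[x]][\xi]$, and for degree reasons
\begin{equation}\label{eq:shape}
\delta x_i=0,\qquad \delta\xi_j=\sum_\mu a_{j\mu}(x)\,\xi^\mu ,
\end{equation}
where $\xi^\mu$ runs over finitely many monomials in $\xi_1,\ldots,\xi_{j-1}$. In particular, $\delta$ is $\kk[[x]]$-linear. Let $\kk\langle x\rangle\subset\kk[[x]]$ be the ring of series that are algebraic over $\kk(x)$.

\begin{definition}
A finite-dimensional positive $L_\infty$-algebra $L$ is \textbf{algebraic} if all $a_{j\mu}$ lie in $\kk\langle x\rangle$. A weak morphism $J$ from $L$ to a finite-dimensional algebra is \textbf{algebraic} if $J^*$ sends the coordinates into $\kk\langle x\rangle[\xi]$.
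\end{definition}

These conditions do not depend on the choice of linear coordinates.

\subsection{Recognizing a transfer}
The tree formulas of the Homotopy Transfer Theorem are the iterative solution of
\begin{equation}\label{eq:transfer}
J=iv'+hQ_+(J),\qquad Q'(v')=d'v'+pQ_+(J),
\end{equation}
where the data \eqref{eq:data} are now taken on $V$ and $V'=L'[1]$.

By a \textbf{splitting} we mean a decomposition $V=i(V')\oplus C\oplus dC$, in which $i$ is an injective chain map and $C$ is a graded subspace on which $d$ is injective. A splitting determines data \eqref{eq:data}. Namely, $p$ is the projection to $V'$, the map $h$ vanishes on $i(V')\oplus C$, and $h(dc)=-c$ for $c\in C$. Call a weak morphism $J\colon L'\to L$ \textbf{split} if, for some splitting,
\[
J=iv'+\gamma\quad\text{with}\quad\gamma\in C\ot\cO(L').
\]

\begin{lemma}\label{lem:split}
If there is a split morphism $J\colon L'\to L$, then the structure of $L'$ equals the transfer of the structure of $L$ along that splitting, and $J$ is a quasi-isomorphism. A composite of split morphisms is split.
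\end{lemma}

\begin{proof}
Equation \eqref{eq:mor} reads
\[
-iQ'(v')+\delta'\gamma+id'v'+d\gamma+Q_+(J)=0,
\]
and $\delta'\gamma$ lies in $C\ot\cO(L')$. Applying $h$ gives $\gamma=hQ_+(J)$, so the linear part of $J$ is $i$. Applying $p$ gives $Q'(v')=d'v'+pQ_+(J)$. These are the equations \eqref{eq:transfer}.

If $J'=i'v''+\gamma'\colon L''\to L'$ is split by means of $C'$, then the composite is $ii'v''+i\gamma'+\gamma(J')$. It is split by means of $i(C')\oplus C$.
\end{proof}

We also use the minimal model theorem \cite[Sec.~4.5]{Kont}, \cite[Sec.~10.4]{LV}. Every $L_\infty$-algebra is isomorphic, by a weak morphism, to the direct sum of a minimal one and an acyclic complex with zero brackets. Weakly equivalent algebras have isomorphic minimal summands, and are related by a single weak quasi-isomorphism.

\section{Classifying finite transfers}\label{sec:class}

This section contains the answers to Questions \ref{Q1} and \ref{Q2}. The two constructions behind the positive answers are carried out in Sec.~\ref{sec:tools}. The obstruction behind the negative one is developed in Sec.~\ref{sec:obst}.

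\subsection{Equality}

\begin{theorem}\label{thm:main}
A finite-dimensional positive $L_\infty$-algebra $L$ is a finite transfer if and only if it is algebraic. In that case $L$ is transferred, along a splitting, from a finite-dimensional positive dg Lie algebra.
\end{theorem}

\begin{proof}
Let $L$ be transferred from a finite-dimensional dg Lie algebra $\g$. Expand the series $J$ of \eqref{eq:transfer} as $\sum_\mu J_\mu(x)\xi^\mu$. The sum is finite, since $\g$ is bounded and the $\xi_j$ have negative degrees. The coefficient $J_0$ of the monomial $1$ satisfies
\[
J_0=ix+\tfrac12\,h\,q_2(J_0,J_0).
\]
The Jacobian of this polynomial system with respect to $J_0$ is $\id-h\,q_2(J_0,-)$. It is invertible, being the identity at $x=0$. Hence the field generated over $\kk(x)$ by the components of $J_0$ has no non-zero $\kk(x)$-derivation, so it is algebraic over $\kk(x)$. For $\mu\ne0$, equation \eqref{eq:transfer} expresses $(\id-h\,q_2(J_0,-))J_\mu$ as a polynomial in the $J_\nu$ for proper divisors $\xi^\nu$ of $\xi^\mu$. By induction, every $J_\mu$ is algebraic. The second equation of \eqref{eq:transfer} now shows that $L$ is algebraic.

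Conversely, let $L$ be algebraic. Proposition~\ref{prop:poly} gives a split morphism from $L$ to a finite-dimensional positive polynomial algebra $\widetilde L$. Proposition~\ref{prop:rect} gives a split morphism from $\widetilde L$ to a finite-dimensional positive dg Lie algebra. Apply Lemma~\ref{lem:split} to the composite.
\end{proof}

Recall Artin's approximation theorem \cite[Thm.~1.10]{Artin}. If a finite system of polynomial equations over $\kk[x]$ has a solution in $\kk[[x]]$, then for each $N$ it has a solution in $\kk\langle x\rangle$ that agrees with the given one modulo $(x)^N$. By \eqref{eq:shape}, the condition $\delta^2=0$ is such a system for the $a_{j\mu}$. Hence no finite set of brackets can prevent a positive algebra from being a finite transfer.

\begin{corollary}
For every finite-dimensional positive $L_\infty$-algebra and every $N$, there is a finite transfer on the same complex with the same brackets in arities $\le N$.
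\end{corollary}

\subsection{Isotopy and weak equivalence}
Let $A$ be a commutative dg algebra that is freely generated, as a graded algebra, by variables of degrees $\le0$, finitely many in each degree. Assume that its differential has no constant terms. Such algebras are the usual models of derived affine schemes almost of finite presentation with a chosen $\kk$-point. The differential of $A$ defines a positive $L_\infty$-algebra $T(A)$, the \textbf{tangent algebra} at that point. An $L_\infty$-algebra is \textbf{algebraizable} if it is weakly equivalent to some $T(A)$.

\begin{theorem}\label{thm:isotopy}
For a finite-dimensional positive minimal $L_\infty$-algebra $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is isotopic to a finite transfer;
\item $L$ is weakly equivalent to a finite-dimensional dg Lie algebra;
\item $L$ is isotopic to an algebraic structure;
\item $L$ is algebraizable.
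\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If $L$ is weakly equivalent to $\g$, it is isomorphic to a transfer of $\g$ to $H(\g)$. Identifying $L$ with $H(\g)$ by the linear part of this isomorphism turns it into an isotopy. So (2) implies (1).

Theorem~\ref{thm:main} shows that (1) and (3) are equivalent. It also shows that (3) makes $L$ weakly equivalent to a finite-dimensional \emph{positive} dg Lie algebra. The latter is the tangent algebra of its polynomial Chevalley--Eilenberg algebra, which gives (4).

Assume (4), put $T=T(A)$, and choose $e\ge1$ with $H^j(T)=0$ for $j\ge e$. Let $D\subset T^e$ be a complement to the cycles, and let $I=D\oplus T^{>e}$. This is an acyclic subcomplex. In a positive algebra, the degree of a bracket exceeds the degree of each of its inputs, so $I$ is an ideal. The quotient $T/I$ is finite-dimensional, positive and weakly equivalent to $L$. It is polynomial, because its coordinates generate a dg subalgebra of $A$. Theorem~\ref{thm:main} now gives (2).
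\end{proof}

\begin{remark}
These conditions can fail. Take three coordinates $x,y,t$ of degree $0$ and one coordinate $\xi$ of degree $-1$, with
\[
\delta\xi=xy(y-x)\bigl(y-(3+t)x\bigr)\bigl(y-4e^tx\bigr).
\]
This is H.~Whitney's example \cite{Whitney}. The five tangent planes along the singular curve have algebraically independent cross-ratios $3+t$ and $4e^t$. That cannot happen for a hypersurface defined by an algebraic series.
\end{remark}

Suppose now that a reductive group $G$ acts on $A$ by dg automorphisms, linearly on the variables. The tangent algebra of the quotient stack $[\Spec A/G]$ is the semidirect product $\Lie(G)\ltimes T(A)$.

\begin{corollary}\label{cor:stack}
If $H(T(A))$ is finite-dimensional, then $\Lie(G)\ltimes T(A)$ is weakly equivalent to a finite-dimensional dg Lie algebra $\Lie(G)\ltimes\g$ with $\g$ positive.
\end{corollary}

\begin{proof}
Choose the complement $D$ above to be $G$-stable. Apply Prop.~\ref{prop:rect} to $T/I$, using the weights \eqref{eq:weights}, which depend only on the degree. The resulting algebra $\g=\g_N(T/I)$ and the quasi-isomorphisms $T\to T/I\to\g$ are $G$-equivariant. The latter extend by the identity of $\Lie(G)$ to the semidirect products.
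\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:unique}
If two finite-dimensional positive dg Lie algebras $\g$ and $\g'$ are weakly equivalent, then there are strict quasi-isomorphisms $\g\leftarrow\fh\to\g'$ in which $\fh$ is a finite-dimensional positive dg Lie algebra.
\end{theorem}

\begin{proof}
Choose a weak quasi-isomorphism $\Phi\colon\g\to\g'$. For each coordinate $z$ of $\g'$, write $\Phi^*z=\sum_\mu\phi_{z\mu}(x)\xi^\mu$. The derivation $\delta$ is $\kk[[x]]$-linear, and both structures are polynomial. So the condition $\delta\Phi^*=\Phi^*\delta'$ is a finite polynomial system for the $\phi_{z\mu}$. Artin's theorem with $N=2$ replaces $\Phi$ by an algebraic morphism with the same linear part.

Apply Prop.~\ref{prop:poly} to $\g$ and the two morphisms $\id_\g$ and $\Phi$. This gives polynomial quasi-isomorphisms $\g\leftarrow\widetilde L\to\g'$. By Prop.~\ref{prop:rect}, for large $N$ both factor through strict morphisms out of $\fh=\g_N(\widetilde L)$. These are quasi-isomorphisms because $\widetilde L\to\fh$ is one.
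\end{proof}

\subsection{Non-positive degrees}
Consider the plane vector field
\begin{equation}\label{eq:X}
X=(x^2+x^2y)\,\pa_x+(xy+y^2)\,\pa_y .
\end{equation}
For $j\le0$, define $L_j$ by four coordinates $x,y,a,b$ of degrees $0,\,0,\,1-j,\,j$ and the derivation $\delta=ab\,X$. One of $a$ and $b$ is odd, so $\delta^2=0$. The algebra $L_j$ has basis vectors of degrees $1,\,1,\,j,\,1-j$, and its only non-zero operations are $l_4$ and $l_5$.

\begin{theorem}\label{thm:sharp}
For no $j\le0$ is $L_j$ weakly equivalent to a finite-dimensional dg Lie algebra.
\end{theorem}

Thus no non-positive degree can be admitted in Thm.~\ref{thm:main}, even for polynomial structures and even up to weak equivalence. The proof is given in Sec.~\ref{sec:proofsharp}.

\section{Finite rectification}\label{sec:tools}

We pass from an algebraic structure to a strict one in two steps. The first makes the generating series polynomial, and the second makes it quadratic.

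\subsection{From algebraic to polynomial}
The following lemma is a form of the Artin--Mazur description of algebraic functions \cite{AM}.

\begin{lemma}\label{lem:etale}
Every finite subset of $\kk\langle x\rangle$ lies in a $\kk[x]$-subalgebra of the form
\[
B=\kk[x,y_1,\ldots,y_m]/(F_1,\ldots,F_m)\subset\kk[[x]],
\]
where $F_k\equiv y_k$ modulo $(x,y)^2$, each series $y_k(x)$ has order $\ge2$, and $\det(\pa F/\pa y)$ is invertible in $B$.
\end{lemma}

\begin{proof}
The ring $\kk\langle x\rangle$ is the henselization of $\kk[x]$ at the origin \cite[Thm.~44.1]{Nagata}. So the subset lies in the image of an \'etale $\kk[x]$-algebra $B$ with a $\kk$-point over the origin. We may take $\Spec B$ connected. Then $B$ is a regular domain, and it embeds in its completed local ring $\kk[[x]]$.

Every \'etale algebra has a presentation with as many equations as variables and with invertible Jacobian \cite[Tag 00U9]{Stacks}. Subtract from each generator $y_k$ the constant and linear terms of $y_k(x)$. The identity $F(x,y(x))=0$ then shows that $F$ has no constant term and no term linear in $x$. Finally, multiply the column $F$ by the inverse of $(\pa F/\pa y)(0)$.
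\end{proof}

\begin{proposition}\label{prop:poly}
Let $L$ be algebraic. Let $\Phi_\alpha\colon L\to M_\alpha$ be a finite, possibly empty, family of algebraic morphisms to finite-dimensional positive polynomial algebras. Then there are a finite-dimensional positive polynomial algebra $\widetilde L$, a split morphism $J\colon L\to\widetilde L$, and polynomial morphisms $\widetilde\Phi_\alpha\colon\widetilde L\to M_\alpha$ with $\widetilde\Phi_\alpha\circ J=\Phi_\alpha$.
\end{proposition}

\begin{proof}
Choose $B$ as in Lemma~\ref{lem:etale}, containing the $a_{j\mu}$ and the coefficients of all the $\Phi_\alpha$. Then $B[\xi]$ is a dg subalgebra of $\cO(L)$. Let $K=\kk[x,y,\eta]$ be the Koszul complex, with $\eta_k$ of degree $-1$ and $\delta\eta_k=F_k$. The differentials of the $F_k$ are independent at every common zero, so the $F_k$ form a regular sequence there. Hence the projection $\pi_0\colon K\to B$ is a surjective quasi-isomorphism.

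Suppose that $\delta$ has been extended to $K[\xi_1,\ldots,\xi_{j-1}]$ so that the projection $\pi_{j-1}$ to $B[\xi_1,\ldots,\xi_{j-1}]$ is a surjective quasi-isomorphism. Such a map is surjective on cycles. Define $\delta\xi_j$ to be a cycle lifting $\sum_\mu a_{j\mu}\xi^\mu$. The next projection $\pi_j$ is a surjective chain map. Filtering by powers of $\xi_j$ shows that it is a quasi-isomorphism. After $r$ steps we have a surjective quasi-isomorphism
\[
\pi\colon\widetilde A=\kk[x,y,\eta,\xi]\longrightarrow B[\xi]\subset\cO(L).
\]
The map $\pi$ preserves constant terms, so the differential of $\widetilde A$ has none. It therefore defines a finite-dimensional positive polynomial algebra $\widetilde L$, and $\pi$ defines a weak morphism $J\colon L\to\widetilde L$.

Write $e_z$ for the basis vector of $\widetilde V=\widetilde L[1]$ dual to the coordinate $z$. Then
\[
J=iv+\sum_k e_{y_k}\ot y_k(x),
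\]
where $i$ is the inclusion of the $x$- and $\xi$-directions. As the $y_k(x)$ have order $\ge2$, the map $i$ is the linear part of $J$, and hence a chain map. Let $C$ be the span of the $e_{y_k}$. The linear part of $\delta\eta_k$ is $y_k$, so $de_{y_k}\equiv\pm e_{\eta_k}$ modulo $i(V)$. Thus $\widetilde V=i(V)\oplus C\oplus dC$, and $J$ is split.

Each $\Phi_\alpha^*$ maps the polynomial dg algebra on the coordinates of $M_\alpha$ into $B[\xi]$. We lift it to $\widetilde A$ one coordinate $z$ at a time, in order of non-increasing degree. Choose any $u$ with $\pi u=\Phi_\alpha^*z$. The element $\widetilde\Phi_\alpha^*(\delta z)-\delta u$ is already defined, and it is a cycle in the acyclic complex $\ker\pi$. Write it as $\delta u'$ with $u'\in\ker\pi$, and put $\widetilde\Phi_\alpha^*z=u+u'$. This element has no constant term, since $\Phi_\alpha^*z$ has none.
\end{proof}

\subsection{From polynomial to strict}
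Call a finite-dimensional $L_\infty$-algebra \textbf{nilpotent} if the vectors of some homogeneous basis can be given positive integer weights with the following property. For all $n\ge1$ and basis vectors $e_1,\ldots,e_n$, the bracket $q_n(e_1,\ldots,e_n)$ is a combination of basis vectors of weight at least $w(e_1)+\cdots+w(e_n)$.

A finite-dimensional positive polynomial algebra is nilpotent. Indeed, if $q_n=0$ for $n>m$, where $m\ge1$, we may take
\begin{equation}\label{eq:weights}
w(e)=m^j\qquad\text{for }e\in L^j,
\end{equation}
because a bracket has larger degree than each of its inputs.

The idea of truncating a model by means of a finite filtration appears, for associative algebras, in \cite{LPWZ,RS}. We need in addition that the original brackets are recovered exactly.

\begin{proposition}\label{prop:rect}
Let $L$ be nilpotent, and let $N$ exceed all the weights. There are a finite-dimensional dg Lie algebra $\g_N(L)$, positive if $L$ is, and a split morphism $J_N\colon L\to\g_N(L)$. For large $N$, a given polynomial morphism from $L$ to a finite-dimensional positive dg Lie algebra is the composite of $J_N$ with a strict morphism.
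\end{proposition}

\begin{proof}
Let $\cC=\bigoplus_{n\ge1}\Sym^nV$ be the bar construction of $L$. Its cobar construction $\cL$ is the free graded Lie algebra on $\cC[-1]$. It has differential $\pa_Q+\pa_\Delta$, where $\pa_Q$ comes from the brackets of $L$ and $\pa_\Delta$ from the reduced coproduct of $\cC$. The inclusions of the $\Sym^nV$ as generators are the components of a weak morphism $L\to\cL$. Every weak morphism from $L$ to a dg Lie algebra is the composite of this one with a strict morphism \cite[Sec.~11.4]{LV}.

Extend the weights additively to $\cL$. The map $\pa_\Delta$ preserves weight, and $\pa_Q$ does not lower it. So the span of the monomials of weight $\ge N$ is a dg ideal of finite codimension. Let $\g_N(L)$ be the quotient, and $J_N$ the induced weak morphism. If $L$ is positive, then so are $\cC[-1]$ and $\g_N(L)$.

Put $W=\g_N(L)[1]/V$. We claim that $W$ is acyclic. Filter it by the number $n$ of letters from $V$. The filtration is finite, and the operations $q_k$ with $k\ge2$ lower $n$. Up to a shift, the graded piece with $n\ge2$ letters is
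\[
\bigl(\mathcal K(n)\ot(V^{\ot n})_{<N}\bigr)_{S_n}.
\]
Here $(V^{\ot n})_{<N}$ is the quotient of $V^{\ot n}$ by its subcomplex of weight $\ge N$, and $\mathcal K(n)$ is the arity $n$ part of the Koszul complex of the Lie operad. That operad is Koszul, so $\mathcal K(n)$ is acyclic for $n\ge2$ \cite[Secs.~7.4, 13.2]{LV}. The claim follows from the K\"unneth formula and the exactness of coinvariants.

The non-linear part of $J_N$ takes values in $C_0=\bigoplus_{n\ge2}(\Sym^nV)_{<N}$. On $C_0$, the component of the differential of bracket length two is $\pa_\Delta$. This is the reduced coproduct, viewed as a weight-preserving map to $\Sym^2\cC$. In characteristic zero it is injective on $\Sym^{\ge2}V$. Hence $C_0$ embeds in $W$ and meets the cycles of $W$ trivially. Choose a graded complement to these cycles that contains $C_0$, and lift it to a subspace $C\supset C_0$ of $\g_N(L)[1]$. Since $W$ is acyclic,
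\[
\g_N(L)[1]=V\oplus C\oplus dC .
\]
Thus $J_N$ is split.

Finally, let $\Phi\colon L\to\g$ be polynomial, with $\g$ finite-dimensional and positive, and let $\phi\colon\cL\to\g$ be the corresponding strict morphism. There is an integer $c$ such that $\phi$ vanishes on the generators $\Sym^nV$ with $n>c$, and all brackets of length greater than $c$ vanish in $\g$. So $\phi$ kills every monomial with more than $c^2$ letters. It therefore factors through $\g_N(L)$ once $N$ exceeds $c^2$ times the largest weight in $L$.
\end{proof}

\section{An obstruction to finite transfer}\label{sec:obst}

The gauge action of a dg Lie algebra is by affine vector fields. In finite dimension this forces its orbits to have many first integrals or symmetries, whereas the vector field \eqref{eq:X} has neither. Theorem~\ref{thm:sharp} may be proved after extending scalars, so in this section $\kk$ is algebraically closed. We reduce all gradings modulo $2$.

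\subsection{The gauge foliation}
Let $L$ be a finite-dimensional $L_\infty$-algebra with even coordinates $u_k$ and odd coordinates $\theta_\alpha$. Regard $\delta$ as an odd derivation of $\widehat\cO=\kk[[u]][\theta]$. Let $\mathfrak I$ be the ideal generated by the odd elements and their images under $\delta$, and put
\[
R(L)=\widehat\cO/\mathfrak I=\kk[[u]]\big/\bigl(\delta\theta_\alpha|_{\theta=0}\bigr).
\]
If $D$ is an odd continuous derivation of $\widehat\cO$, then $[\delta,D]$ is even and commutes with $\delta$. It therefore preserves $\mathfrak I$. Let $\cF(L)$ be the set of derivations of $R(L)$ obtained in this way. By construction, the pair $(R(L),\cF(L))$ is invariant under weak isomorphisms.

To compute it, write $\delta u_k=\sum_\alpha\theta_\alpha X_\alpha(u_k)$ modulo terms of order three in $\theta$, where the $X_\alpha$ are vector fields in the variables $u$. Since $Du_k$ is odd,
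\[
[\delta,D]u_k\equiv\sum_\alpha D(\theta_\alpha)\,X_\alpha(u_k)\pmod{\mathfrak I}.
\]
Hence $\cF(L)$ is the $R(L)$-module generated by the $X_\alpha$.

For a dg Lie algebra $\g$, the ring $R(\g)$ is the completed local ring at $0$ of the Maurer--Cartan scheme
\[
\bigl\{u\in\g^{\rm odd}\ :\ du+\tfrac12[u,u]=0\bigr\}.
\]
The module $\cF(\g)$ is generated by the infinitesimal gauge transformations $u\mapsto dc+[u,c]$ for $c\in\g^{\rm even}$. These form a Lie algebra $\fa$ of affine vector fields that preserve the Maurer--Cartan scheme. In characteristic zero derivations preserve minimal primes, so $\fa$ is tangent to each reduced irreducible component.

\begin{proposition}\label{prop:int}
Let $\g$ be finite-dimensional, and let $Y$ be such a component. There is a Lie algebra $\fs\supset\fa$ of affine vector fields tangent to $Y$, with $[\fs,\fa]\subset\fa$, that has the following property. A rational vector field on $Y$ that annihilates every $\fa$-invariant rational function is a $\kk(Y)$-linear combination of elements of $\fs$.
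\end{proposition}

\begin{proof}
Let $G$ be the identity component of the algebraic group of affine transformations of $\g^{\rm odd}$ that preserve both $Y$ and $\fa$. Each condition says that a subspace of a finite-dimensional representation is preserved; for $Y$, take its equations up to a sufficiently large degree. In characteristic zero the Lie algebra of such a stabilizer is the infinitesimal stabilizer \cite[Sec.~13.2]{Hum}. So $\fs=\Lie(G)$ consists of the affine vector fields that are tangent to $Y$ and normalize $\fa$. It contains $\fa$.

By Rosenlicht's theorem \cite{Ros}, the transcendence degree of $\kk(Y)^G$ is the codimension of a general $G$-orbit. Hence the common kernel of the differentials of the $G$-invariant rational functions is exactly $\kk(Y)\cdot\fs$. All of these functions are $\fa$-invariant.
\end{proof}

\subsection{A non-integrable vector field}

\begin{lemma}\label{lem:euler}
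Let $F$ be a field of characteristic zero, let $X$ be the vector field \eqref{eq:X}, and let $\phi,u\in\Frac F[[x,y]]$.
\begin{enumerate}
\item If $X\phi=0$, then $\phi\in F$.
\item If $Xu=(\Div X)\,u$, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $y=xs$ embeds $\Frac F[[x,y]]$ in $F(s)((x))$, and gives
\[
X=x\,(x\pa_x+s^2\pa_s)+x^2s\,(x\pa_x-s\pa_s).
\]
Suppose that $\phi\ne0$ has leading term $x^n\phi_n(s)$. The coefficient of $x^{n+1}$ in $X\phi$ is $n\phi_n+s^2\phi_n'$. The logarithmic derivative of a rational function has only simple poles. So this coefficient vanishes only if $n=0$ and $\phi_0$ is constant. If $X\phi=0$, then $\phi-\phi_0$ is another solution, without a term of order $\le0$, and it must vanish. This proves (1).

For (2), we have
\[
\Div X=3x+2y+2xy,\qquad X(xy^2)=(3x+2y+xy)\,xy^2 .
\]
If $u\neq0$, then $\phi=u/(xy^2)$ satisfies $X\phi=x^2s\,\phi$. The coefficient considered above again vanishes, so after scaling $\phi=1+x\phi_1(s)+\cdots$. Comparing coefficients of $x^2$ gives Euler's equation
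\[
\phi_1+s^2\phi_1'=s .
\]
It has no rational solution. At a pole other than $0$, the second term has a pole of higher order than the first, and at $0$ the reverse holds. So $\phi_1$ would be a polynomial. But a constant $\phi_1$ makes the left side constant, and any other polynomial gives it degree at least $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:proofsharp}
Suppose that $L_j$ is weakly equivalent to a finite-dimensional dg Lie algebra $\g$. As $L_j$ is minimal, $\g$ is weakly isomorphic to the sum of $L_j$ and an acyclic complex with zero brackets. The coordinates of the acyclic summand come in pairs $(z,\theta)$, with $z$ even and $\theta$ odd, of two kinds. A pair with $\delta\theta=z$ contributes nothing to $(R,\cF)$. A pair with $\delta z=\theta$ contributes the variable $z$ and the vector field $\pa_z$. Writing $t$ for the even one of $a$ and $b$, we obtain
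\[
R(\g)\cong\kk[[x,y,t,z_1,\ldots,z_m]],\qquad
\cF(\g)=\langle\, tX,\ \pa_{z_1},\ldots,\pa_{z_m}\rangle .
\]
In particular, the Maurer--Cartan scheme is smooth at $0$. Let $Y$ be its component through $0$, and take $\fs$ as in Prop.~\ref{prop:int}.

The field $E=\Frac R(\g)$ contains $\kk(Y)$. Extending scalars to $E$ identifies the rational vector fields on $Y$ with the $E$-span of $\pa_x,\pa_y,\pa_t,\pa_{z_k}$. Put
\[
\cD=E\cdot\fa=E\,X+\sum_kE\,\pa_{z_k}.
\]
Call $\phi\in E$ a \emph{first integral} if $\cD\phi=0$. Call a vector field $S$ a \emph{symmetry} if $[S,\cD]\subset\cD$. The elements of $\fs$ and of $\cD$ are symmetries, and the symmetries form a vector space over the field of first integrals.

Let $F=\kk((t))$ and $E_0=\Frac F[[x,y]]$. Then $E$ embeds in $E_0((z_1))\cdots((z_m))$, so an element of $E$ killed by all $\pa_{z_k}$ lies in $E_0$. By Lemma~\ref{lem:euler}(1), every first integral lies in $F$. Thus the differential of every $\fa$-invariant rational function on $Y$ is a multiple of $dt$. By Prop.~\ref{prop:int}, the space $E\cdot\fs$ contains $\ker(dt)$.

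We claim that $\ker(dt)$ is spanned by symmetries. This is clear if every $S\in\fs$ kills $t$. Otherwise choose $S_0\in\fs$ with $S_0(t)\ne0$. For each $S\in\fs$, the function $S(t)$ is a first integral, because $t$ is one. So the fields $S-\bigl(S(t)/S_0(t)\bigr)S_0$ are symmetries, and they span $\ker(dt)$.

Since $\cD$ has codimension one in $\ker(dt)$, some symmetry $S\in\ker(dt)$ lies outside $\cD$. Subtracting its $\pa_{z_k}$-components, we may assume that $S\in E\pa_x+E\pa_y$. Following Lie's construction of an integrating factor, define $u\in E$ by
\[
X\wedge S=u\,\pa_x\wedge\pa_y .
\]
Then $u\ne0$. The fields $[\pa_{z_k},S]$ and $[X,S]$ lie in $\cD$ and have no $z$-components, so they are multiples of $X$. Taking Lie derivatives of the last equation along $\pa_{z_k}$ and along $X$ therefore gives
\[
\pa_{z_k}u=0,\qquad Xu-(\Div X)\,u=0 .
\]
Hence $u$ is a non-zero element of $E_0$ that contradicts Lemma~\ref{lem:euler}(2). \qed

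\section{Finite transfers of $\cP_\infty$-algebras for a binary Koszul operad $\cP$}\label{sec:Pinf}

Let $\cP$ be a binary quadratic Koszul operad concentrated in degree $0$, with $\cP(2)$ finite-dimensional. The associative and commutative operads are examples. The operations of arity $n$ in a $\cP_\infty$-algebra have degree $2-n$. So the definition of nilpotence in Sec.~\ref{sec:tools}, and the weights \eqref{eq:weights}, carry over unchanged.

\begin{theorem}\label{thm:Pinf}
Every finite-dimensional nilpotent $\cP_\infty$-algebra $A$ is equal to a transfer of a finite-dimensional dg $\cP$-algebra. This applies to every finite-dimensional positive $\cP_\infty$-algebra whose operations vanish in large arity.
\end{theorem}

\begin{proof}
In the proof of Prop.~\ref{prop:rect}, replace $\cC$ by the bar construction $\coP(A)$, and $\cL$ by its cobar construction $\cP(\coP(A))$ \cite[Sec.~11.4]{LV}. The quotient by weights $\ge N$ is again finite-dimensional. The construction of the splitting used two facts. The first is that the Koszul complex is acyclic in arities $\ge2$, which holds because $\cP$ is Koszul. The second is that the binary coproduct is injective on the part of $\coP(A)$ of arity $\ge2$. This holds because $\coP$ is a suboperad, in the dual sense, of the cofree cooperad of binary trees, and a tree is determined by its root vertex and the two subtrees attached to it.

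We obtain a splitting and a weak morphism $J$ whose components $J_n$ with $n\ge2$ take values in $C$. In arity $n$, the morphism equation has $dJ_n$ and the quadratic terms in the lower $J_k$ on one side. On the other side it has the composites of the $J_k$ with the operations of $A$. Among these composites, the terms with $k\ge2$ lie in $C$, and the term with $k=1$ is $i$ applied to the operation of arity $n$. Applying $h$ and $p$, as in Lemma~\ref{lem:split}, yields the recursive transfer formulas.
\end{proof}

The other step, Prop.~\ref{prop:poly}, uses that the Koszul dual of the Lie operad is commutative. Its key input is that a connected \'etale neighborhood embeds in its completion, so that an identity between algebraic series already holds in a finitely presented algebra. We do not know whether the analog of Thm.~\ref{thm:main} holds for $A_\infty$-algebras, with algebraic series understood in the non-commutative sense of \cite{CS}.

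\end{document}
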